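# Eta-quotients, ring class fields and Ono's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ono asked which spaces of modular forms are spanned by eta-quotients. Elliptic points are a known obstruction to spanning the weakly holomorphic forms on $\Gamma_0(N)$ by eta-quotients of level $N$. We find a second obstruction, which comes from complex multiplication. We prove that there is no other if $N$ is a prime power, if $N$ is divisible by $2,3,5,7$ or $13$, or if $N$ has at least five distinct prime factors and its radical lies outside a finite set. As applications, we treat holomorphic eta-quotients of large weight, and we determine the primes $p$ for which the partition function has a Ramanujan-type identity of $p$-power level.

## 1. Introduction

### 1.1. Eta-quotients and Ono's Problem

Let $\eta(\tau)=q^{1/24}\prod_{n\ge1}(1-q^n)$, where $q=e^{2\pi i\tau}$, and let $\Delta=\eta^{24}$. An *eta-quotient of level $N$* is a product $\prod_{d\mid N}\eta(d\tau)^{r_d}$ with $r_d\in\mathbb Z$. After expressing $E_4$ and $E_6$ as sums of such products, Ono asked for a classification of the spaces of modular forms generated by eta-quotients [13, Problem 1.68].

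**Definition 1.** A level $N$ is *eta-complete* if every weakly holomorphic modular form of even weight on $\Gamma_0(N)$ is a linear combination of eta-quotients of level $N$.

The closest earlier work is that of Rouse and Webb [16]. They showed that such an $N$ must be composite and that $\Gamma_0(N)$ can have no elliptic points. By computer they verified that this suffices for $N\le300$, even with poles allowed only at $\infty$, except for $N=121$ and $209$, where they suspected failure. The levels $2^n$ were treated in [8]; see also [1, 11].

For an order $\mathcal O$ in an imaginary quadratic field $K$, let $H_{\mathcal O}=K(j(\mathcal O))$ be its ring class field.

**Definition 2.** We call $N$ a *norm level* if there is such an order with the following properties:

1. every prime $p\mid N$ is the norm of an element of $\mathcal O$;
2. every prime $p$ with $p^2\mid N$ is unramified in $K$;
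3. $H_{\mathcal O}\not\subset K(\zeta_{12})$.

Condition 3 holds whenever the class number exceeds $4$.

**Main Theorem.** *If $N$ is eta-complete, then $\Gamma_0(N)$ has no elliptic points and $N$ is not a norm level. The converse holds in each of the following cases:*

*(a) $N$ is divisible by $2,3,5,7$ or $13$;*

*(b) $N$ is a prime power;*

*(c) $N$ has at least five distinct prime factors and $\operatorname{rad}(N)$ exceeds an absolute constant.*

The constant in (c) is not made effective. The levels not covered have density zero, and Section 7 treats them conditionally.

**Example 1.** The order $\mathbb Z[\sqrt{-10}]$ has ring class field $K(\sqrt5)$. Hence no product of primes of the form $x^2+10y^2$ is eta-complete. Since $11=1+10$ and $19=9+10$, this settles $121$ and $209$. It also gives failures with arbitrarily many prime factors.

### 1.2. Applications

The *first application* concerns holomorphic eta-quotients. In the absence of elliptic points, eta-completeness decides whether they span $M_k(\Gamma_0(N))$ for infinitely many even $k$ (Theorem 5.1).

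For the *second application*, write $\eta^r=q^{r/24}\sum P_r(n)q^n$, so that $P_{-1}$ is the partition function. Let $p$ be a prime with $24\mid r(p^2-1)$, let $\beta\ge1$, and let $\bar\beta\in\{0,1\}$ be the parity of $\beta$. Put
$$F_{r,p^\beta}=\sum_{m\in p^{\bar\beta}r/24+\mathbb Z}P_r(p^\beta m-r/24)\,q^m .$$
Ramanujan's identity reads $F_{-1,5}=5\eta^5(5\tau)/\eta^6(\tau)$. Zhou and Zhu [18, Section 6] raised the problem of expressing $F_{r,p^\beta}$ by eta-quotients of prime power level. For $r<0$ we show that a power of $p$ works exactly when $p\in\{2,3,5,7,13\}$ (Theorem 6.1).

### 1.3. Outline of the Paper and Notation

Section 2 turns the problem into one about separating points of $Y_0(N)$. Section 3 treats CM points. Its use of Kronecker's limit formula follows Schertz's work on generators of class fields [17]. Section 4 treats the other points by the Pila–Zannier strategy. As in Habegger and Pila [10], point counting is played against isogeny estimates. The height bound is a Runge-type argument in the spirit of Bilu and Parent [3]. Sections 5 and 6 contain the applications.

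We write $\mathcal F$ for the closed standard fundamental domain and $h$ for the absolute logarithmic height. The slash operator has weight $12$, with scalar matrices acting trivially. The function $\varphi(z)=\log(|\Delta(z)|(\operatorname{Im}z)^6)$ is $\mathrm{SL}_2(\mathbb Z)$-invariant, so it is also a function on homothety classes of lattices.

## 2. Eta-quotients as Functions on $Y_0(N)$

An eta-quotient is a modular function on $\Gamma_0(N)$ if and only if
$$\sum r_d=0,\qquad \sum dr_d\equiv\sum (N/d)r_d\equiv0\pmod{24},\qquad \prod d^{r_d}\in\mathbb Q^{\times2}.$$
This classical criterion is the case $l=1$ of the main theorem of [18]. Let $U_N$ be the group of these functions and $R_N$ its linear span. Forms of different weights or multipliers are linearly independent. So a modular function on $\Gamma_0(N)$ is a combination of eta-quotients of level $N$ only if it lies in $R_N$.

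A point $Q=[\tau]$ of $Y_0(N)$ is the family of lattices $\Lambda_d=\mathbb Zd\tau+\mathbb Z$, $d\mid N$, up to a common homothety. Primes mark the data of a second point $Q'$. Put $u_d=\Delta(d\tau)/\Delta(\tau)\in U_N$. We use the following terms.

- $Q$ and $Q'$ *agree at $d$* if $\Lambda_d$ and $\Lambda_d'$ are homothetic.
- They form a *$\Delta$-pair* if $Q\ne Q'$ and $u_d(Q)=u_d(Q')$ for all $d\mid N$.
- A non-elliptic point is *critical* if all $du_d$ vanish there.

These notions are Galois invariant. For squarefree $N$, the Atkin–Lehner involutions permute the divisors transitively and preserve $\Delta$-pairs.

**Lemma 2.1.** *A level $N$ is eta-complete if and only if $\Gamma_0(N)$ has no elliptic points and $R_N=\mathbb C[Y_0(N)]$. For $N>1$, this equality holds if and only if $U_N$ separates points and tangent vectors of $Y_0(N)$.*

*Proof.* Forms of weight $2$ vanish at elliptic points, and eta-quotients do not. Without elliptic points there is an eta-quotient of weight $2$ and trivial character [16], and division by its powers reduces us to weight $0$.

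For $N>1$, at each cusp some $u_d$ has a zero or a pole. So $Y_0(N)\to\operatorname{Spec}R_N$ is finite, and a finite injective immersion is a closed immersion. ∎

In the same way, at an eta-complete level every space of weakly holomorphic forms containing one eta-quotient is spanned by eta-quotients, whatever its weight and multiplier.

**Lemma 2.2.** *Suppose that $\Gamma_0(N)$ has no elliptic points. If $Q,Q'$ agree at every $d\mid N$ and are not separated by $U_N$, then $Q=Q'$.*

*Proof.* Scale so that $\Lambda_1'=\Lambda_1$. Then $\Lambda_d'=\lambda_d\Lambda_d$ with $\lambda_d^{12}=1$. We are done unless the lattices have CM by $K=\mathbb Q(i)$ or $\mathbb Q(\zeta_3)$.

Call $d$ *maximal* if $\Lambda_d$ is an $\mathcal O_K$-module. For the other $d$, the number $\lambda_d$ is determined up to sign. Suppose that $d$ and $dp$ are not maximal and that $\zeta=\lambda_{dp}/\lambda_d\neq\pm1$. Then $\Lambda_d=\Lambda_{dp}+\zeta\Lambda_{dp}$ is stable under $\zeta$, a contradiction. Thus $\pm\lambda_d$ is constant on each connected component of the non-maximal part of the grid of divisors. If it is constant throughout, then $Q=Q'$.

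The maximal $d$ form a box in the grid, because maximality is a local condition which holds for an interval of values of each $\operatorname{ord}_pd$. The complement is disconnected only if the box is $\{s\le\operatorname{ord}_pd\le s'\}$ for a single prime $p$, with $0<s\le s'<\operatorname{ord}_pN$. We may then assume that
$$\Lambda_d'=\Lambda_d\quad(\operatorname{ord}_pd\le s'),\qquad \Lambda_d'=\zeta\Lambda_d\quad(\operatorname{ord}_pd\ge s),\qquad \zeta\ne\pm1 .$$

If $p$ were split, $\mathcal O_K$ would have a cyclic quotient of order $N$, giving an elliptic point. So either $s=s'$, or $p$ is ramified and $s'=s+1$.

If $s=s'$ and $p\le3$, the images of $Q,Q'$ on $Y_0(p^2)$ under $\tau\mapsto p^{s-1}\tau$ differ. They are separated by the Hauptmodul $(\eta(\tau)/\eta(p^2\tau))^{24/(p^2-1)}$.

In the other cases define $f$ by the following table.

| | $p$ inert | $p$ ramified |
|---|---|---|
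| $K=\mathbb Q(i)$ | $\eta^6(\tau)\eta^6(p\tau)$ | $\eta^{12}(2\tau)$ |
| $K=\mathbb Q(\zeta_3)$ | $\eta^8(\tau)\eta^8(p\tau)$ | $\eta^8(3\tau)$ |

It has level $p^{s'-s+1}$, trivial character, and weight $k$ with $\zeta^k\ne1$. The values of $f(p^s\tau)/f(p^{s-1}\tau)\in U_N$ at $Q$ and $Q'$ differ by the factor $\zeta^{-k}$, a contradiction. ∎

**Theorem 2.3.** *If some $\ell\in\{2,3,5,7,13\}$ divides $N$ and $\Gamma_0(N)$ has no elliptic points, then $N$ is eta-complete.*

*Proof.* Both $j(\tau)$ and $j(\ell\tau)$ are Laurent polynomials in the Hauptmodul $(\eta(\tau)/\eta(\ell\tau))^{24/(\ell-1)}$. Hence $j(d\tau)\in R_N$ for all $d\mid N$, and Lemma 2.2 separates points. At a non-elliptic point some $j(d\tau)$ differs from $0$ and $1728$, so it gives a local parameter. ∎

## 3. Points with Complex Multiplication

We use the standard theory of orders and complex multiplication [5, 12]. Let $N>1$, and call $Q$ *principal* if all the $\Lambda_d$ are homothetic. Then $\Lambda_d=\pi_d\Lambda_1$, where $\pi_d=\prod_p\pi_p^{\operatorname{ord}_pd}$ and $\pi_p\in\operatorname{End}\Lambda_1$ has norm $p$. The cyclicity of $\Lambda_1/\Lambda_N$ means that $p$ splits whenever $p^2\mid N$.

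Let $M(\alpha)$ be the matrix of $\alpha$ on the basis $(\tau,1)$, and let $v$ be the character of $\eta^2$. Comparing two bases of $\Lambda_d$ gives
$$\xi_d:=\pi_d\,\frac{\eta^2(d\tau)}{\eta^2(\tau)}=v\big(\operatorname{diag}(d,1)M(\pi_d)^{-1}\big). \tag{1}$$
The character $v$ sends $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ to $\zeta_{12}$. Its powers $v^6,v^4,v^3$ factor through reduction modulo $2,3,4$ respectively.

### 3.1. The Obstruction

**Lemma 3.1.** *If $\gcd(N,6)=1$, the values of $U_N$ at a principal point lie in $K(\zeta_{12})$. If $N$ is a norm level, then $j\notin R_N$.*

*Proof.* Let $u\in U_N$ have exponents $r_d$. Since $\prod d^{r_d}$ is a square, $\prod\pi_d^{r_d}=b^2$ with $b\in K$. By (1), the sign $\xi_d^6$ is completely multiplicative in $d$. Therefore $(bu(Q))^{12}=\prod\xi_d^{6r_d}=1$.

A norm level is prime to $6$, since an order with an element of norm $2$ or $3$ has class number one. If $j\in R_N$, then $j$ is a rational combination of elements of $U_N$, because all the $q$-expansions are rational. Evaluation at the principal point with $\Lambda_1=\mathcal O$ gives $j(\mathcal O)\in K(\zeta_{12})$, contrary to Definition 2. ∎

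**Lemma 3.2.** *If $p\notin\{2,3,5,7,13\}$, every power of $p$ is a norm level, for an order of discriminant $1-4p$ or $9-4p$.*

*Proof.* Both orders satisfy conditions 1 and 2. Suppose that both fail condition 3. A ring class field is unramified over $\mathbb Q$ outside its discriminant $D$. As $D$ is odd, $H_{\mathcal O}\subset K(\zeta_3)$, and $H_{\mathcal O}=K$ if $3\nmid D$.

One of the two discriminants is prime to $3$. By the class number one theorem it is $-43$, $-67$ or $-163$. Since $p\ne13$, the other is $-35,-59,-155,-75$ or $-171$. These have class numbers $2,3,4,2,4$, and each contradicts the previous paragraph. ∎

### 3.2. Separation of CM Points

**Lemma 3.3.** *No CM point is critical.*

*Proof.* For $\Lambda=\omega(\mathbb Zz+\mathbb Z)$ and $y=\operatorname{Im}z$, put $\mathcal G(\Lambda)=(\bar\omega/\omega)(yE_2(z)-3/\pi)$. This is well defined, and at a critical point all the $\mathcal G(\Lambda_d)$ are equal. For $z\in\mathcal F$ we have $|y(E_2(z)-1)|<0.1$, and hence
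$$\big||\mathcal G(\Lambda)|-(y-3/\pi)\big|<0.3 .$$

Among the discriminants of the $\Lambda_d$, let $D$ be the largest in absolute value. The point is not elliptic, so $|D|\ge7$. After Galois conjugation one lattice is homothetic to the order of discriminant $D$. It has $y=\sqrt{|D|}/2$ and $\mathcal G\ne0$.

Any $\Lambda_d$ in another homothety class has reduced $y$ smaller by at least $\sqrt3/2$, and so has smaller $|\mathcal G|$. Thus the point is principal and $\bar\pi_p/\pi_p=1$, which is impossible. ∎

Fix $K$, and let $\mathcal O_f$ be its order of conductor $f$, with ring class field $H_f$. The Galois group $G$ of $\bigcup H_f$ over $K$ acts on homothety classes of lattices in $K$. For a character $\chi\neq1$ of $G$, put
$$W_\chi(f)=\int_G\chi(\sigma)\varphi(\sigma\mathcal O_f)\,d\sigma .$$

**Lemma 3.4.** *We have $W_\chi(f)\ne0$ if and only if $\chi$ factors through $\operatorname{Pic}\mathcal O_f$.*

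*Proof.* The condition is clearly necessary. If $f$ is the conductor of $\chi$, Kronecker's limit formula [17] expresses $W_\chi(f)$ as a nonzero multiple of $L(1,\chi)\ne0$.

The sum of $\varphi$ over the sublattices of prime index $\ell$ in $\Lambda$ is $(\ell+1)\varphi(\Lambda)$ plus a constant. If $\chi$ factors through $\operatorname{Pic}\mathcal O_f$, this gives
$$\ell W_\chi(f\ell)=(\ell+1)W_\chi(f)-W_\chi(f/\ell)\qquad(\ell\mid f),$$
$$\Big(\ell-\big(\tfrac{D_K}\ell\big)\Big)W_\chi(f\ell)=\Big(\ell+1-\sum_{N\mathfrak l=\ell}\chi(\mathfrak l)\Big)W_\chi(f)\qquad(\ell\nmid f). \tag{2}$$
By induction, $W_\chi(f\ell)/W_\chi(f)$ is real and at least $1$. ∎

**Lemma 3.5.** *Let $p\ge11$, and let $Q,Q'\in Y_0(p)$ be CM points with $u_p(Q)=u_p(Q')$.*

*(a) If their CM fields coincide, then either they agree at $1$ and at $p$, or both are principal.*

*(b) If $p$ exceeds an absolute constant, their CM fields do coincide.*

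*Proof.* (a) The two points define the same function
$$\psi(\sigma)=\varphi(\sigma\Lambda_p)-\varphi(\sigma\Lambda_1)=\log|u_p(Q)^\sigma|+6\log p .$$
It vanishes if $Q$ is principal. Suppose that $Q$ is not principal, and let $f$ be the larger of the conductors of its two lattices. Up to translation by $G$ and reversal, its pair of classes is either $(\mathcal O_f,\mathfrak p)$ with $p\nmid f$, or $(\mathcal O_f,\mathcal O_{f/p})$.

Let $S\subset\operatorname{Pic}\mathcal O_f$ be $\langle\mathfrak p\rangle$ in the first case, and the kernel of the map to $\operatorname{Pic}\mathcal O_{f/p}$ in the second. Then $S\ne1$, and $|S|\ge(p-1)/3>2$ in the second case.

Let $\mathcal X$ be the set of characters of $\operatorname{Pic}\mathcal O_f$ that are nontrivial on $S$. It generates the dual group. At $\chi\in\mathcal X$, the Fourier coefficient of $\psi$ has absolute value $|1-\chi(\mathfrak p)||W_\chi(f)|$ or $|W_\chi(f)|$, which is nonzero. Hence the stabilizer of $\psi$ has fixed field exactly $H_f\ne K$.

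It follows that $Q'$ is not principal and $H_{f'}=H_f$. By the class number formula, either $f'=f$ or, after a possible exchange, $f'=2f$ with $f$ odd and $2$ split. In the latter case, comparison of Fourier coefficients using (2) gives $\chi(\mathfrak l)=1$ for $\mathfrak l\mid2$ and all $\chi\in\mathcal X$. Then $\mathcal O_f$ has an element of norm $2$, so $H_f=K$, a contradiction.

Thus $f'=f$, and the pair of classes of $Q'$ is the translate by some $t\in G$ of that of $Q$ or of its reverse. Without reversal, $t$ stabilizes $\psi$ and the pairs coincide. With reversal, $\chi(t)=-1$ on $\mathcal X$. This is impossible if $|S|>2$, since $\mathcal X$ then contains the product of two of its elements. If $|S|=2$, it gives $t=\mathfrak p$, and again the pairs coincide.

(b) Suppose that $K\ne K'$, and regard $\psi$ as a function on $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$. The group $\operatorname{Gal}(\overline{\mathbb Q}/K)$ is generated by elements that are nontrivial on $K'$. Their squares fix every ring class field of $K'$, so they stabilize $\psi$. Hence either $Q$ is principal or $\operatorname{Pic}\mathcal O_f$ has exponent $2$. By genus theory and Siegel's theorem, the latter happens for only finitely many orders.

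For large $p$ it follows that $\Lambda_p=\mathfrak p\Lambda_1$, and that either $p$ splits in $K$ or $K=\mathbb Q(\sqrt{-p})$. The number $u_p(Q)$ generates the ideal $\mathfrak p^{-12}$ [12, Ch. 12]. Its Galois stabilizer has fixed field $K$ in the split case and $\mathbb Q$ in the ramified case, so this ideal determines $K$. The same holds for $K'$, a contradiction. ∎

**Lemma 3.6.** *Suppose that $\gcd(N,6)=1$, that $\Gamma_0(N)$ has no elliptic points, and that $N$ is not a norm level. Then $U_N$ separates principal points with the same CM field.*

*Proof.* Suppose that $Q,Q'$ are not separated. As there are no elliptic points, $K\ne\mathbb Q(i),\mathbb Q(\zeta_3)$. Since $u_p(Q)=\pi_p^{-12}$, we may take $\pi_p'=\pi_p$. Whenever $12\mid s(p-1)$ we have $(\eta(p\tau)/\eta(\tau))^{2s}\in U_N$, and so $\xi_p^s=\xi_p'^s$.

Let $\mathcal O=\mathbb Z[\pi_p:p\mid N]$ have discriminant $D$ and conductor $f$. By assumption $H_{\mathcal O}\subset K(\zeta_{12})$. If $\ell^e\,\|\,f$ with $e\geq1$, the inertia groups above $\ell$ in $H_{\mathcal O}/K$ generate a group of order $\ell^{e-1}(\ell-(\frac{D_K}{\ell}))$. In $K(\zeta_{12})/K$ the corresponding order is at most $2$, and is $1$ for $\ell\ge5$. Hence $f\mid12$. Moreover $3$ splits if $3\mid f$, and $2$ splits if $4\mid f$.

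*Step 1: the endomorphism rings coincide.* Put $\mathcal O_*=\operatorname{End}\Lambda_1$ and $m=[\mathcal O_*:\mathcal O]$. All $M(\pi_p)$ are scalar modulo $\ell$ exactly when $\ell\mid m$. If $\ell\in\{2,3\}$ divides $D$, they are unipotent modulo $\ell$ up to sign, and $p\equiv1\pmod\ell$. Thus (1) gives:

- If $2\mid D$, then some $\xi_p^6\ne1$ exactly when $2\nmid m$.
- If $3\mid D$, then some $\xi_p^4\ne1$ exactly when $3\nmid m$.

So $m=m'$ unless, after a possible exchange, $2\,\|\,m$ and $4\mid m'$. In that case $D=16D_0$ with $D_0\equiv1\pmod4$, and some $\pi_p$ equals $x+2y\sqrt{D_0}$ with $x,y$ odd. Then $p\equiv1\pmod4$. Modulo $4$, the matrix of $\pi_p$ is $-x$ on $\Lambda_1'$ and is conjugate to $-xT^2$ on $\Lambda_1$. This gives $\xi_p^3=-\xi_p'^3$, a contradiction.

*Step 2: the points coincide.* Now $Q'=Q^\sigma$ with $\sigma\in\operatorname{Gal}(H/K)$, where $H=H_{\mathcal O_*}$, and $\sigma$ fixes the above $\xi_p^s$. Let $D_*$ be the discriminant of $\mathcal O_*$. The field $H$ contains $\zeta_3$ if $3\mid D_*$ and is unramified at $3$ otherwise. So $H$ is generated over $K$ by those of $\zeta_3,i$ which it contains.

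If $\zeta_3\in H$, then $3\mid D_*$, and the restrictions on $f$ give $3\nmid m$. So $\sigma$ fixes $\zeta_3$.

If $i\in H$, then $2\mid D_*$ and every $p\mid N$ is $1$ modulo $4$. Suppose that $m$ is even. The order of index $2$ in $\mathcal O_*$ has twice the class number, so its class field is $K(\zeta_{12})\ne H$. This forces $3\mid D_*$, hence $\zeta_3\in H$, a contradiction. So $m$ is odd, some $\xi_p^3$ equals $\pm i$, and $\sigma$ fixes $i$. Thus $\sigma=1$. ∎

**Theorem 3.7.** *Suppose that $N$ satisfies the hypotheses of Lemma 3.6, has no prime factor below $11$, and has sufficiently large radical. Then $U_N$ separates CM points.*

*Proof.* Two unseparated CM points have the same field by Lemma 3.5(b). Apply Lemma 3.5(a) to each pair of divisors $d,dp$. If the points agree at one divisor, they agree at all, and Lemma 2.2 applies. Otherwise both are principal, and Lemma 3.6 applies. ∎

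## 4. Points without Complex Multiplication

### 4.1. A Curve in a Torus and a Height Bound

Let $n=AB$ be squarefree, with $B$ prime and $A>1$, and put $I=\{1,A,B,n\}$. Let $\mathcal C$ be the image of the finite map
$$\Phi=(\Delta(d\tau))_{d\in I}\colon Y_0(n)\to\mathbb T=(\mathbb C^\times)^I/\mathbb C^\times .$$
The functions $u_A,u_B$ are multiplicatively independent modulo constants, so only finitely many translations of $\mathbb T$ preserve $\mathcal C$.

Write $L(x)=24\sum_{k\geq1}\log(1-x^k)$. For $\gamma\in\mathrm{GL}_2^+(\mathbb Q)$ there are a rational $a>0$ and a root of unity $\zeta$ such that
$$\log(\Delta|\gamma)=a\log q+L(\zeta q^a)+\text{constant}. \tag{3}$$

**Lemma 4.1.**

*(a) Any three of the homogeneous coordinates of $\Phi$ map $Y_0(n)$ birationally onto a plane curve.*

*(b) On no nonconstant arc in $\mathcal C$ do all ratios of coordinates have constant modulus.*

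*(c) A nonconstant map $z\mapsto(c_d(\Delta|\gamma_d)(z))_{d\in I}$ into $\mathcal C$, with $c_d\in\mathbb C^\times$ and $\gamma_d\in\mathrm{GL}_2^+(\mathbb Q)$, equals $\Phi(\delta z)$ for some $\delta\in\mathrm{GL}_2^+(\mathbb Q)$.*

*Proof.* At the cusp of denominator $c$, the orders of $(u_A,u_B,u_n)$ form a positive multiple of $(\alpha-1,\beta-1,\alpha\beta-1)$. Here $\alpha=\gcd(c,A)^2/A$ and $\beta=\gcd(c,B)^2/B\in\{B,1/B\}$.

(a) By Atkin–Lehner symmetry it suffices to treat $(u_A,u_B)$. Only at $\infty$ are their orders a positive multiple of $(A-1,B-1)$. There the function
$$w=u_A^{B-1}u_B^{1-A}=1+24(B-A)q+\cdots\in\mathbb Z[[q]] \tag{4}$$
gives a local parameter. So the degree is one.

(b) Since $\mathcal C$ is defined over $\mathbb Q$, complex conjugation along such an arc would show that $\mathcal C^{-1}$ is a translate of $\mathcal C$. Some cusp would then satisfy
$$(\alpha-1,\beta-1,\alpha\beta-1)=-\kappa(A-1,B-1,AB-1)$$
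with $\kappa>0$. Computing $(\alpha-1)(\beta-1)$ in two ways gives $\kappa^2=-\kappa$, a contradiction.

(c) By (a), the map lifts to a morphism from a modular curve onto $X_0(n)$. After a rational change of $z$, we may assume that $\gamma_1=1$ and that $\infty$ maps to $\infty$. Put $y=e^{2\pi iz}$, and let $x\sim cy^\kappa$ be the parameter $q$ of the image. For $d=A,B$, formula (3) gives
$$(d-1)\log x+L(x^d)-L(x)=(a_d-1)\log y+L(\zeta^{(d)}y^{a_d})-L(y)+\text{constant}.$$
So $a_d=1+\kappa(d-1)>1$. Divide by $d-1$ and subtract the two equations. The leading terms give $x\sim y$, whence $a_d=d$.

Write $x=y(1+\epsilon)$. Then $(d-1+o(1))\epsilon=L(\zeta^{(d)}y^d)-L(y^d)$. Either $\epsilon=0$, or its order in $y$ equals both $A$ and $B$. Hence $x=y$. ∎

By (a), $Y_0(n)$ has only finitely many $\Delta$-pairs, and their points are algebraic.

**Lemma 4.2.** *Let $M=p_1p_2$ with distinct primes $p_1,p_2$. If $Q\in Y_0(M)$ is critical or belongs to a $\Delta$-pair, then $h(j(\Lambda_d))\ll M\log M$ for all $d\mid M$.*

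*Proof.* Let $Q,Q'$ be a $\Delta$-pair, and use (4) with $A=p_1$, $B=p_2$.

Consider a finite place with $|j(\Lambda_1)|>1$. After an Atkin–Lehner involution, the four elliptic curves of $Q$ are Tate curves with parameters $x^d$, and $|u_p(Q)|=|x|^{p-1}<1$ for $p\mid M$. Since $1/u_p$ is integral over $\mathbb Z[j]$, the curves of $Q'$ are also Tate curves.

Near a cusp of denominator prime to $p$ we have $|u_p|>1$. So $Q'$ is near $\infty$, with parameter $x'\ne x$ and $|x'|=|x|$. Now $w(x)=w(x')$ forces $|x|\ge|24(p_2-p_1)|$. The finite places therefore contribute at most $M\log(24M)$ to the height.

At an infinite place, suppose that $\log|j(\Lambda_d)|>CM\log M$ with $C$ large. Cusps have width at most $M$. So after an involution, $Q$ has a representative with imaginary part $y\ge(C/7)\log M$.

The function $\varphi$ is bounded above, so $u_M(Q')=u_M(Q)$ gives
$$\varphi(\Lambda_M')\le-2\pi(M-1)y+O(\log M).$$
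Hence some Atkin–Lehner translate of $Q'$ has imaginary part at least $y/2$. Since $|u_p(Q')|<1$ for both $p\mid M$, this translate is $Q'$ itself. But $\log w=24(p_2-p_1)q+O(Mq^2)$, so $w$ is injective on this neighbourhood of $\infty$ when $C$ is large. This contradicts $Q\ne Q'$.

Now let $Q$ be critical. By symmetry take $d=1$, and put $p=p_1$. Then $Q$ is a zero of $p(pE_2(p\tau)-E_2(\tau))$. The norm $F$ of this form to level one has weight $2p+2$ and integral coefficients. So $F^6/\Delta^{p+1}$ is a nonzero element of $\mathbb Z[j]$ vanishing at $j(\Lambda_1)$. Since $E_2(z)\ll1+(\operatorname{Im}z)^{-2}$, this polynomial is bounded by $p^{O(p)}$ on $|j|=1$. Its Mahler measure gives the claim. ∎

### 4.2. Counting Galois Conjugates

Below, *definable* refers to the o-minimal structure $\mathbb R_{\mathrm{an,exp}}$. It has analytic cell decomposition [6], and $\Delta$ and $E_2$ are definable on $\mathcal F$. We use three further results.

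**Counting** [14, Theorem 3.6]. Let $C$ be definable and $\varepsilon>0$. The rational points of $C$ of height at most $H$ lie in $O(H^\varepsilon)$ blocks contained in $C$, drawn from finitely many definable families. A block is a connected definable manifold which is open in a semialgebraic manifold.

**Ax–Schanuel** [15, Theorem 1.3]. Let $\sigma_1,\dots,\sigma_m$, $m\geq1$, be nonconstant analytic functions of one variable with values in the upper half-plane, no two related by $\mathrm{GL}_2^+(\mathbb Q)$. Then the $\sigma_c,j(\sigma_c),j'(\sigma_c),j''(\sigma_c)$ generate a field of transcendence degree at least $3m+1$ over $\mathbb C$. We may replace $j',j''$ by $\Delta,E_2$, as this does not change the algebraic closure.

**Isogeny estimate** [9, Théorème 1.4]. Geometrically isogenous elliptic curves $E,E'$ over a number field of degree $D$ are joined by an isogeny of degree $\ll D^2(1+h(j(E))+\log D)^2$.

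Let $Z\subset\mathbb R^a\times\mathbb R^b$ be definable. An *admissible arc* is a continuous map $[0,1)\to Z$ which is analytic on $(0,1)$ and whose first component is semialgebraic.

**Lemma 4.3.** *Let $\Theta\colon Z\to\mathbb R^c$ be continuous and definable. Let $\Sigma\subset Z$ consist of points $(g,z)$ with $g$ integral of height at most $H$ and $z$ isolated in the fibre over $g$. Suppose that $\Theta$ is constant on every admissible arc starting in $\Sigma$. Then $\#\Theta(\Sigma)\ll_{Z,\Theta,\varepsilon}H^\varepsilon$.*

*Proof.* The points isolated in their fibres form finitely many graphs of analytic maps on cells. On each cell, regard $\Theta$ as a function of $g$ and apply the counting theorem.

A point of a block has a compact semialgebraic neighbourhood in the block. Triangulate it with that point as a vertex, analytically on open simplices [4, §9.2]. The segments from the vertex give admissible arcs which cover a neighbourhood. Hence $\Theta$, restricted to a block, is locally constant at the points coming from $\Sigma$.

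The locus of local constancy is uniformly definable, so it has $O(1)$ connected components. On each of them $\Theta$ is constant. ∎

We take for $Z$ the set of tuples $((g_i,g_i')_{i\in I},\tau,\tau')$ with $g_i,g_i'\in\mathrm{GL}_2^+(\mathbb R)$ and $g_1=g_1'=1$, such that the *coordinates* $\tau_i=g_i\tau$ and $\tau_i'=g_i'\tau'$ lie in $\mathcal F$, and
$$X:=\big((\Delta|g_i)(\tau)\big)_i\quad\text{equals}\quad X':=\big((\Delta|g_i')(\tau')\big)_i\quad\text{in }\mathbb T. \tag{5}$$
This definable set does not depend on $n$.

Choosing reduced bases of the lattices attaches a point of $Z$ to each $\Delta$-pair on $Y_0(n)$, with $g_i,g_i'$ integral of determinant $i$. By Lemma 4.1(a) this point is isolated in its fibre. The matrix entries are bounded by $n^{O(1)}$. This is clear for upper triangular $g_i$, and otherwise $\tau$ and $\tau_i$ both have imaginary part $O(n)$.

**Lemma 4.4.** *Let $Q,Q'$ be a $\Delta$-pair with $Q$ non-CM. If $\tau_k$ is nonconstant on an admissible arc starting at an attached point, then $Q$ and $Q'$ agree at $k$.*

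*Proof.* Let $\mathcal K$ be the fraction field of the ring of complex-valued analytic functions on $(0,1)$. Let $F_0\subset\mathcal K$ be generated over $\mathbb C$ by the matrix entries. It has transcendence degree at most $1$. Let $\theta\le3$ be the transcendence degree of $F=F_0(\tau,\tau')$.

Divide the nonconstant coordinates into classes under $\mathrm{GL}_2^+(\mathbb Q)$, with representatives $\sigma_c$. Let $V$ be the $\mathcal K$-vector space with basis $\mathbf e_c,\mathbf f_c$. By Ax–Schanuel, the map
$$V\to\Omega_{\mathcal K/F},\qquad \mathbf e_c\mapsto d\log\Delta(\sigma_c),\quad \mathbf f_c\mapsto dj(\sigma_c)$$
has kernel of dimension at most $\theta-1$.

If $\tau_i=\gamma_i\sigma_c$, put
$$\omega_i=\mathbf e_c+\frac{d\log((\Delta|\gamma_i)/\Delta)}{dj}(\sigma_c)\,\mathbf f_c .$$
If $\tau_i$ is constant, put $\omega_i=0$. Define $\omega_i'$ likewise, and set $\nu_i=\omega_i-\omega_i'$. Since $\omega_i$ maps to $d\log X_i$, equation (5) shows that
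$$\text{the four points }\nu_i\text{ span an affine space of dimension at most }\theta-1. \tag{6}$$

We need two facts about the eight vectors $\omega_i,\omega_i'$.

(i) *If two are equal and nonzero, the corresponding lattices of $Q,Q'$ are homothetic.* Indeed, the two functions $\Delta|\gamma$ are proportional, so the coordinates are $\mathrm{SL}_2(\mathbb Z)$-equivalent along the arc.

(ii) *If two pairs have the same sum, the pairs coincide.* This is clear unless all four vectors belong to one class. In that case (3) gives $a_1+a_2=a_3+a_4$ and an equality between the corresponding sums of $L(\zeta q^a)$. If the exponents are not all equal, the least one occurs at most once on each side, and its coefficient matches a term on the left with one on the right. If they are all equal to $a$, the coefficients of $q^a$ and $q^{2a}$ match the roots of unity.

The lattices of $Q$ are pairwise non-homothetic. Hence
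$$\omega_i\ne0\ \text{ and }\ \nu_i=\nu_l\ \text{ for some } l\ne i\quad\Longrightarrow\quad\nu_i=0. \tag{7}$$
It therefore suffices to show that all $\nu_i$ are equal. Suppose that they are not, so that $\theta\ge2$.

Call the unprimed side *free* if $\tau$ is transcendental over $F_0$, and likewise for the primed side. At least one side is free. On a free side every coordinate is nonconstant. Moreover, if $\tau_i,\tau_l$ lie in one class, then $g_ig_l^{-1}$ is constant up to scalars, since otherwise $\tau$ would satisfy a quadratic equation over $F_0$. So the four vectors of a free side are distinct. An affine dependence among them must therefore be supported on at least three indices, all in one class.

*Case 1: both sides are free and no class meets both.* By (6), the $\nu_i$ are affinely dependent. The dependence projects to each side, so some three indices lie in a single class on each side. These triples define moving points of $Y_0(n)$, starting at $Q$ and $Q'$, with the same image under the map of Lemma 4.1(a). Birationality and continuity give $Q=Q'$, a contradiction.

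*Case 2: exactly one side is free.* Then no class meets both sides, $\theta=2$, and the $\nu_i$ are collinear. So the free side is a single class, and the point (5) traces a nonconstant arc in $\mathcal C$.

On the other side write this point as $f\cdot W$. Here $W_i=(\Delta|\gamma_i)(\sigma_c)$, or $W_i=1$ for a constant coordinate, and $f$ is algebraic over $F_0$. By Ax–Schanuel for this side alone, its functions $j(\sigma_c),\Delta(\sigma_c)$ are algebraically independent over $F_0$. So the product of the Zariski closures of $f$ and $W$ in $\mathbb T$ lies in $\mathcal C$. As $\mathcal C$ has finite stabilizer, $f$ or $W$ is constant.

If $W$ is constant, the coordinates on this side are all constant or all $\mathrm{SL}_2(\mathbb Z)$-equivalent. Since $\log|X_i/X_l|=\varphi(\tau_i)-\varphi(\tau_l)$, and likewise with primes, this contradicts Lemma 4.1(b).

If $f$ is constant, the closure of $W$ is a translate of $\mathcal C$. All four coordinates then lie in one class, for otherwise scaling one $\Delta(\sigma_c)$ would give an infinite stabilizer. By Lemma 4.1(c) and (a), this is the class of the free side, a contradiction.

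*Case 3: some class meets both sides.* Then both sides are free, $\theta=2$, and the $\nu_i$ lie on a line.

All coordinates are Möbius images of $\tau$ over $F_0$. Write $\sigma_c=h_c\tau$, and map $V$ to $\Omega_{\mathcal K/\mathbb C}$ by $\mathbf e_c\mapsto d\log(\Delta|h_c)(\tau)$ and $\mathbf f_c\mapsto dj(\sigma_c)$. Transition matrices within a class are constant, so by (5) this map kills every $\nu_i-\nu_l$. It kills no $\mathbf f_c$. Thus the line is not parallel to any $\mathbf f_c$.

A non-CM point is determined by its classes at $1$ and $n$, or at $A$ and $B$. Hence at most two $\nu_i$ vanish. By (7), at least three of the $\nu_i$ are distinct.

Suppose that their $\mathbf e$-components are equal. These are then zero, since a class meets both sides. So the $\nu_i$ lie on the axes $\mathcal K\mathbf f_c$. But our line meets the union of these axes in at most two points.

Otherwise, distinct $\nu_i$ have distinct $\mathbf e$-components. These are collinear, and each is zero or of the form $\mathbf e_c-\mathbf e_{c'}$. The nonzero ones lie on a sphere, so the components are $0$ and two opposite vectors. By (7), two of the $\nu_i$ vanish and the others satisfy $\nu_l=-\nu_m\ne0$. Now (ii) gives $\omega_l=\omega_m'$.

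Take $i$ with $\nu_i=0$. Then $\Lambda_i,\Lambda_l$ are homothetic to $\Lambda_i',\Lambda_m'$ respectively. So two non-CM elliptic curves are joined by cyclic isogenies of two different degrees, which is impossible. ∎

For critical points we use the set $Z_1$ of tuples $((g_i),\tau)$, with $g_1=1$ and $\tau_i\in\mathcal F$, for which the numbers $Y_i=(\log(\Delta|g_i))'(\tau)$ are all equal. A critical point gives a point of $Z_1$ which is isolated in its fibre.

**Lemma 4.5.** *On an admissible arc in $Z_1$ starting from a non-CM critical point, all $\tau_i$ are constant.*

*Proof.* Put $F=F_0(\tau)$, so that $Y_i\in F^\times E_2(\tau_i)+F$.

Suppose that $\tau$ is transcendental over $F_0$. Two coordinates in one class would have a constant transition matrix $\gamma$. Then the nonconstant function $(\Delta|\gamma)/\Delta$ would have zero derivative along an arc. So there are four classes, and we have three independent relations over $F$ among the $E_2(\tau_i)$. Ax–Schanuel allows at most one.

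If $\tau$ is algebraic over $F_0$, then all $j(\sigma_c),\Delta(\sigma_c),E_2(\sigma_c)$ are algebraically independent over $F$. For $\tau_i=\gamma_i\sigma_c$ we have
$$Y_i\in F^\times(E_2+h_i)(\sigma_c)+F,\qquad h_i=\frac1{2\pi i}\Big(\log\frac{\Delta|\gamma_i}{\Delta}\Big)',$$
where $h_i$ is a modular form of weight $2$. So $Y_i=Y_l$ forces $\tau_l$ into the same class, with $h_i=h_l$. Then $\Lambda_i$ and $\Lambda_l$ are homothetic, a contradiction. ∎

**Theorem 4.6.** *Let $n=\operatorname{rad}(N)$ be composite, and let $M$ be the product of its two least prime factors. Suppose that a non-CM point of $Y_0(N)$ is critical or belongs to a $\Delta$-pair. Then there are non-CM elliptic curves $E,E^*$, joined by a cyclic isogeny of degree at least $n$, with*
$$[\mathbb Q(j(E),j(E^*)):\mathbb Q]\ll_\varepsilon n^\varepsilon,\qquad h(j(E))\ll M\log M .$$
*Consequently $n\ll_\varepsilon M^{2+\varepsilon}$.*

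*Proof.* Let $Q,Q'$ be a $\Delta$-pair with $Q$ non-CM. They disagree at $1$ or at $N$. Applying $\tau\mapsto\tau$ or $\tau\mapsto(N/n)\tau$, we may assume that $N=n$.

If they agree nowhere, choose any prime $B\mid n$. Put $E=\mathbb C/\Lambda_n$, $E^*=\mathbb C/\Lambda_1$ and $\Theta=(\tau_n,\tau_1)$.

Otherwise both points are non-CM. After an involution, they agree at $1$ and disagree at some prime $B$. They then disagree at $n$. Put $E=\mathbb C/\Lambda_n$, $E^*=\mathbb C/\Lambda_B'$ and $\Theta=(\tau_n,\tau_B')$. These curves are joined by a cyclic isogeny of degree $Bn$.

Let $\Sigma$ consist of points attached to all Galois conjugates of the pair. By Lemma 4.4, applied to either side, Lemma 4.3 applies to $\Sigma$. Distinct conjugates of $(j(E),j(E^*))$ give distinct values of $\Theta$, which proves the degree bound. Lemma 4.2, applied after the map $\tau\mapsto(n/M)\tau$, gives the height bound.

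For a critical point, use $Z_1$, Lemma 4.5 and $\Theta=(\tau_n,\tau_1)$ in the same way.

A cyclic isogeny between non-CM curves has minimal degree. The isogeny estimate now gives $n\ll_\varepsilon n^{\varepsilon}M^2$, and the last claim follows. ∎

*Proof of the Main Theorem.* Necessity follows from Lemmas 2.1 and 3.1. Case (a) is Theorem 2.3. Case (b) follows from (a) and Lemma 3.2.

In case (c) we may assume that (a) does not apply. We have $M\le n^{2/5}$. So for large $n$, Theorem 4.6 shows that no non-CM point is critical or belongs to a $\Delta$-pair. Lemma 3.3 and Theorem 3.7 handle the CM points, and Lemma 2.1 completes the proof. ∎

## 5. Holomorphic Eta-quotients

**Theorem 5.1.** *Suppose that $\Gamma_0(N)$ has no elliptic points. Then $N$ is eta-complete if and only if holomorphic eta-quotients of level $N$ span $M_k(\Gamma_0(N))$ for infinitely many even $k$.*

*Proof.* For large $k$, the space $M_k(\Gamma_0(N))$ embeds $X_0(N)$. With Lemma 2.1 this gives one direction.

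Conversely, let $N$ be eta-complete. We first show that, for $c\mid N$, the elements of $U_N$ of order zero at the cusps $a/c$ separate these cusps and their tangent vectors. In a local parameter $x$, the form $\Delta(d\tau)$ has the expansion $(g/d)^{12}\zeta x^{e_d}\prod_k(1-\zeta^kx^{ke_d})^{24}$. Here $g=\gcd(c,d)$, $\zeta$ is a root of unity, and the integers $e_d$ are proportional to $g^2/d$, with least value $1$.

For $p\mid N$ put $s=\operatorname{ord}_pc$ and $m=\operatorname{ord}_p\gcd(c,N/c)$. The function $\Delta(p^{s+m}\tau)/\Delta(p^{s-m}\tau)$ has the value $p^{-12m}e^{2\pi ib/p^m}$ at $a/c$, where $abc/p^s\equiv1\pmod{p^m}$. These values determine the cusp.

If there are three distinct exponents $1=e_{d_1}<e_{d_2}<e_{d_3}$, take a nontrivial product of the $\Delta(d_i\tau)$ of weight and order zero. Its linear term is nonzero. Three such exponents exist unless $N=p$, or $N=p^2$ and $c=p$. By the Main Theorem and Lemma 3.2, this leaves $N=4,9$, where the Hauptmodul serves.

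For each $c$ there is a holomorphic eta-quotient $f_c$ vanishing exactly at the cusps of denominator other than $c$ [16]. Multiply the functions just found by a high power of $f_c$, and multiply generators of $U_N$ by a high power of $\Delta$. Together with these powers, we obtain holomorphic eta-quotients of a common weight $k_0$ which embed $X_0(N)$ in projective space. By Serre vanishing, their monomials of degree $t$ span $M_{tk_0}(\Gamma_0(N))$ for all large $t$. ∎

## 6. Ramanujan-type Identities for $F_{r,p^\beta}$

**Theorem 6.1.** *Each $F_{r,p^\beta}$ is a linear combination of eta-quotients of level $4p$. If $r<0$, it is a linear combination of eta-quotients of $p$-power level if and only if $p\in\{2,3,5,7,13\}$.*

*Proof.* Put $l=p^\beta$. By [18, Sections 3 and 6],
$$G=\frac{F_{r,l}}{\eta^r(p^{\bar\beta}\tau)}=\frac1l\sum_{b=0}^{l-1}\epsilon_b\frac{\eta^r(z_b)}{\eta^r(p^{\bar\beta}\tau)},\qquad z_b=\frac{\tau+b}l,\quad|\epsilon_b|=1,$$
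belongs to $\mathbb C[Y_0(p)]$ and has rational coefficients. Theorem 2.3 gives the first claim. For the five listed primes, level $p$ suffices [7, 18].

Let $p$ be any other prime, put $s=-r>0$, and suppose that $G\in R_{p^k}$. Take $\mathcal O$ from Lemma 3.2, with discriminant $D$ and an element $\pi_p$ of norm $p$. Put $Y=\sqrt{|D|}/2>2.95$.

The principal points $Q_{\mathfrak a}=(\mathfrak a,\pi_p^k\mathfrak a)$, for $\mathfrak a\in\operatorname{Pic}\mathcal O$, are conjugate over $K$. By Lemma 3.1, $G(Q_{\mathcal O})$ lies in $H_{\mathcal O}\cap K(\zeta_{12})\neq H_{\mathcal O}$. Hence $G(Q_{\mathcal O})=G(Q_{\mathfrak a})$ for some nonprincipal $\mathfrak a$.

Put $\Psi=e^{-\varphi/24}$. For $z\in\mathcal F$ with imaginary part $y$, the value $\Psi(z)$ lies between $0.99$ and $1.01$ times $t(y)=y^{-1/4}e^{\pi y/12}$. In particular $\Psi>1$. At a principal point, $G$ is a fixed constant times $\Psi(\tau)^{-s}$ times a sum of terms of modulus $\Psi(z_b)^s$.

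The lattices $\mathbb Zz_b+\mathbb Z$ are the overlattices of $\Lambda_1$ with cyclic quotient of order $l$ which do not contain $p^{-1}\Lambda_p$. They are modules over $\mathbb Z+l\mathcal O$. If such a lattice $\Lambda$ is homothetic to $\mathbb Z+l\mathcal O$, then $\mathcal O\Lambda=l^{-1}\Lambda_1$. So this happens exactly once for $Q_{\mathcal O}$ and never for $Q_{\mathfrak a}$. That lattice has reduced imaginary part $lY$, and all the others have at most $lY/2$.

Put $a_1=0.99\,t(lY)$ and $a_2=1.01\,t(lY/2)$. The equality of the two values gives $a_1^s\le2l(a_2\Psi(\mathcal O))^s$. Since $\Psi(\mathcal O)\le e^{\pi Y/12}$, we obtain
$$0.82\,e^{\pi(l-2)Y/24}\le2l .$$
At $l=11$ the left side exceeds $26$, and it grows faster than the right side. This is a contradiction. ∎

## 7. Miscellaneous Observations

**7.1. Almost all levels are eta-complete.** Fix $z$, and consider the levels which have a prime factor below $z$ and which are norm levels or have elliptic points. Each has no inert prime factor in one of finitely many quadratic fields, so these levels have density zero. The density of the integers with no prime factor below $z$ tends to zero with $1/z$. The Main Theorem now shows that the eta-complete levels have density one.

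**7.2. The weight must grow in Theorem 5.1.** By Mersmann's theorem [2], each weight contains only finitely many irreducible holomorphic eta-quotients up to rescaling. So $\sum|r_d|$ is bounded for holomorphic eta-quotients of fixed weight $k>0$, and there are $N^{o(1)}$ of them at level $N$. They can therefore span $M_k(\Gamma_0(N))$, for even $k$, for only finitely many $N$.

**7.3. The remaining levels.** The converse in the Main Theorem is not proved here for levels prime to $2\cdot3\cdot5\cdot7\cdot13$ with two, three or four distinct prime factors, nor for finitely many further radicals. The number five enters only through the inequality $M\le n^{2/5}$. Suppose that non-CM points of $Y_0(m)$ have degree $\gg m^\delta$ for some $\delta>0$, as expected from the uniformity conjectures for isogenies. Then the degree bound in Theorem 4.6 proves the converse for every $N$ of sufficiently large radical.

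## References

1. M. Allen, N. Anderson, A. Hamakiotes, B. Oltsik, H. Swisher, *Eta-quotients of prime or semiprime level and elliptic curves*, arXiv:1901.10511.
2. S. Bhattacharya, *Finiteness of simple holomorphic eta quotients of a given weight*, Adv. Math. 308 (2017).
3. Yu. Bilu, P. Parent, *Serre's uniformity problem in the split Cartan case*, Ann. of Math. 173 (2011).
4. J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
5. D. A. Cox, *Primes of the Form $x^2+ny^2$*, Wiley, 1989.
6. L. van den Dries, C. Miller, *On the real exponential field with restricted analytic functions*, Israel J. Math. 85 (1994).
7. J. Q. D. Du, E. Y. S. Liu, J. C. D. Zhao, *Congruence properties of $p_k(n)$*, Int. J. Number Theory 15 (2019).
8. I. S. Eum, J. K. Koo, D. H. Shin, *Some applications of eta-quotients*, arXiv:1401.4226.
9. É. Gaudron, G. Rémond, *Théorème des périodes et degrés minimaux d'isogénies*, Comment. Math. Helv. 89 (2014).
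10. P. Habegger, J. Pila, *Some unlikely intersections beyond André–Oort*, Compos. Math. 148 (2012).
11. L. J. P. Kilford, *Generating spaces of modular forms with $\eta$-quotients*, arXiv:math/0701478.
12. S. Lang, *Elliptic Functions*, 2nd ed., Springer, 1987.
13. K. Ono, *The Web of Modularity*, CBMS 102, Amer. Math. Soc., 2004.
14. J. Pila, *O-minimality and the André–Oort conjecture for $\mathbb C^n$*, Ann. of Math. 173 (2011).
15. J. Pila, J. Tsimerman, *Ax–Schanuel for the $j$-function*, Duke Math. J. 165 (2016).
16. J. Rouse, J. J. Webb, *On spaces of modular forms spanned by eta-quotients*, Adv. Math. 272 (2015).
17. R. Schertz, *Complex Multiplication*, Cambridge Univ. Press, 2010.
18. H.-G. Zhou, X.-J. Zhu, *Double coset operators and eta-quotients*, J. Number Theory (2023).
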